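# A short proof of the attractor theorem for fractional electroconvection in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdo and Ignatova showed that two-dimensional electroconvection with fractional diffusion of order $\alpha\in(0,1]$ in a bounded domain is globally well posed for $H^1$ data and has a finite-dimensional global attractor. We give a short proof based on one Galerkin scheme, one linear smoothing estimate, and one estimate for the difference of two solutions. The proof includes the applied potential throughout. It also shows that the attractor is compact, attracting and finite-dimensional in $H^1$ for every $\alpha\in(0,1]$, which was previously obtained for $\alpha=1$.

## 1. Introduction

### Setting and statement

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and let $0<\alpha\le1$. Let $\Lambda$ be the square root of the Dirichlet Laplacian $-\Delta$, and put $R=\nabla\Lambda^{-1}$. Let $H$ and $V$ be the closures of the divergence-free test fields in $L^2$ and $H^1$. Write $\mathbb P$ for the orthogonal projection onto $H$ and $A=-\mathbb P\Delta$ for the Stokes operator.

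Given a time-independent force $f$ and potential $\Phi$, the charge density $q$ and velocity $u$ satisfy

$$\partial_tq+u\cdot\nabla q+\Lambda^\alpha q=g,\qquad g:=\Delta\Phi, \tag{1}$$

$$\partial_tu+Au+\mathbb P(u\cdot\nabla u)=\mathbb PF,\qquad F:=f-q(Rq+\nabla\Phi). \tag{2}$$

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Other Lebesgue norms carry the subscript $L^\ell$. Put

$$D_s=D(\Lambda^s),\qquad \|q\|_s=\|\Lambda^sq\|,\qquad \mathcal H=L^2\times H,\qquad \mathcal V=H^1_0\times V .$$

Thus $D_1=H_0^1$ and $\|q\|_1=\|\nabla q\|$. A *solution* is a pair $\omega=(q,u)$ satisfying (1)–(2) such that, for every $T>0$,

$$\omega\in L^\infty(0,T;\mathcal V)\cap H^1(0,T;\mathcal H),\qquad u\in L^2(0,T;D(A)).$$

The condition on $\partial_t\omega$ follows from the other two; see (15). Solutions are continuous in $\mathcal H$, so $\omega(t)\in\mathcal V$ for every $t$.

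Our standing assumption is

$$f\in L^2,\qquad \Phi\in W^{2,4/\alpha},\qquad \Delta\Phi\in D_\sigma\ \text{ for some }\sigma>1-\alpha. \tag{H}$$

Section 6 shows that (H) includes every $\Phi\in C^\infty(\overline\Omega)$ for which a solution exists at all.

**Theorem.** *Assume* (H).

**(i)** *Each $\omega_0=(q_0,u_0)\in\mathcal V$ is the initial value of a unique solution $\omega(t)=S(t)\omega_0$.*

**(ii)** *If $f=\Phi=0$, then*

$$\|\nabla u(t)\|^2\le C_0e^{-\gamma t},\qquad \int_0^\infty\|Au\|^2\,dt\le C_0,$$

$$\|q(t)\|_1^2\le\|q_0\|_1^2\,e^{C_0-\gamma t},\qquad \int_0^\infty\|q\|_{1+\alpha/2}^2\,dt\le\|q_0\|_1^2\,e^{C_0},$$

*where*

$$C_0=Ce^{C(\|u_0\|^2+\|q_0\|^4)^2}\big(\|\nabla u_0\|^2+\|q_0\|_1^2\|q_0\|^2\big)$$

*and the constants $C$ and $\gamma\in(0,1]$ depend only on $\Omega$ and $\alpha$.*

**(iii)** *Let $1\le r\le2$ and $r<\sigma+\alpha$; the value $r=1$ is always allowed. There are $\varrho,T_*>0$, depending only on $\Omega,\alpha,f,\Phi,\sigma,r$, such that the ball*

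$$\mathcal B=\{(q,u)\in D_r\times D(A):\ \|q\|_r+\|\Delta u\|\le\varrho\}$$

*absorbs all bounded subsets of $\mathcal V$ and satisfies $S(t)\mathcal B\subset\mathcal B$ for $t\ge T_*$. The set $X=\bigcap_{t>0}S(t)\mathcal B$ has the following properties.*

- (a) *$X$ is nonempty and compact in $\mathcal H$.*
- (b) *$S(t)X=X$ for all $t\ge0$.*
- (c) *$X$ contains every bounded $Z\subset\mathcal V$ such that $S(t)Z=Z$ for all $t\ge0$.*
- (d) *$\operatorname{dist}_{\mathcal H}(S(t)\omega_0,X)\to0$ as $t\to\infty$, uniformly for $\omega_0$ in bounded subsets of $\mathcal V$.*
- (e) *$X$ is connected in $\mathcal H$.*
- (f) *$X$ has finite fractal (upper box-counting) dimension in $\mathcal H$.*

**(iv)** *$X$ does not depend on $r$. Properties* (a), (d), (e), (f) *also hold with $\mathcal V$ in place of $\mathcal H$.*

### Previous results

Constantin, Elgindi, Ignatova and Vicol [5] proved global regularity for $\alpha=1$ and $H^2$ data. Abdo and Ignatova constructed a finite-dimensional attractor on the torus [2], and then treated bounded domains and all $\alpha\in(0,1]$ in [1]. Our statement relates to theirs as follows.

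- Parts (i) and (ii) contain [1, Theorem 1], including its explicit bounds, since $e^{C_0}\le1+C_0e^{C_0}$.
- Part (iii) with $r=1$ is their attractor theorem [1, Theorem 3]. Its proof there is written for $\Phi=0$, and a remark states the extension to nonzero $\Phi$.
- The conclusions in $\mathcal V$ appear for $\alpha=1$ in [1, Theorem 4(a)–(f)]. The ball used there has $r=1+\alpha/2$, which (iii) allows whenever $\Delta\Phi\in H^1_0$.

More recently, Abdo, Germany and Lin [3] proved well-posedness and decay for $\alpha=1$ and data in $L^4\times V$, also in a magnetic field. They use parabolic regularization and new commutator estimates. To my knowledge, [1] contains the only earlier proof of the attractor theorem.

I do not address the separate results of [1] on higher Sobolev regularity and periodic Gevrey regularity (Theorems 2, 4(g) and 5).

### What is new

The main contribution is the simpler proof.

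| Step | In [1] | Here |
|---|---|---|
| Existence | Regularized Riesz transform, artificial viscosity, two limits | One Galerkin limit with a scalar cutoff |
| Control of the force | Pointwise Córdoba–Córdoba inequality, Riesz transform on $L^p$ | Maximum principle for the heat equation, Sobolev embedding |
| Absorbing bound for $q$ | Fractional product estimate, fractional Stokes energy, $L^p$ Stokes semigroup, Brezis–Mironescu inequality | Lemma 2 |
| $H^2$ bound for $u$ | Higher-order energy estimate | Lemma 3 for time translates |
| Invariance | Time analyticity, backward uniqueness | Nested compact sets |
| Dimension | Linearization, volume elements, eigenvalue asymptotics | Lemma 3 and a covering |
| Compactness in $\mathcal V$ | Weighted fractional commutators, $\alpha=1$ | Lemma 2, all $\alpha$ |

The key point concerns the inequality $y'+\|q\|_{k+\alpha/2}^2\le C\|Au\|^2y$ for $y=\|q\|_k^2$, which already appears in [1]. As observed there, the uniform Gronwall lemma does not apply, because $\int_t^{t+1}y$ is not yet controlled. But once $\|q\|$ is bounded, the dissipation is *superlinear* in $y$. Nash's argument [10] then bounds $y$ independently of its initial value, and no further regularity of $u$ is needed.

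Part (iv) for $\alpha<1$ and the characterization of admissible smooth potentials also appear to be new.

The other devices are classical. Norm cutoffs are used, for example, in [4]. The dimension argument is the method of short trajectories of Málek, Nečas and Pražák [8, 9]. The Navier–Stokes energy estimates and the construction of an attractor from a compact absorbing set follow [6, 12]. All these arguments are written out below.

## 2. Two linear estimates

Constants $C$ depend only on $\Omega$ and $\alpha$. Constants $K$ may also depend on $f,\Phi,\sigma,r$. Neither depends on the initial data or on the Galerkin index. Let $\lambda_1$ and $\mu_1$ be the first eigenvalues of $-\Delta$ and $A$. Fix

$$p=\frac4\alpha,\qquad m=\frac4{2-\alpha},\qquad\text{so that}\quad\frac1p+\frac1m=\frac12 .$$

We use the following textbook facts [6, 7, 11].

- *Elliptic regularity.* $D_2=H^2\cap H_0^1$ and $D(A)=H^2\cap V$, with equivalent norms. Eigenfunctions are smooth up to the boundary.
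- *Interpolation.* The spaces $D_s$ are weighted $\ell^2$ spaces, so operator bounds between them interpolate. Also $D_s\subset H^s$ for $0\le s\le2$.
- *Aubin–Lions lemma.* If $E_0\subset E\subset E_1$ are Hilbert spaces and the first embedding is compact, then $L^2(0,1;E_0)\cap H^1(0,1;E_1)$ embeds compactly in $L^2(0,1;E)$.
- *Sobolev inequalities.* $H^{\alpha/2}\subset L^m$, $H^2\subset C^{1/2}(\overline\Omega)$, and

$$\|v\|_{L^\ell}\le C_\ell\|v\|^{2/\ell}\|v\|_{H^1}^{1-2/\ell}\qquad(2\le\ell<\infty). \tag{3}$$

In particular $R:H^1_0\to H^1$ is bounded, and

$$\|Rq\|=\|q\|,\qquad\|q\|_{L^m}+\|Rq\|_{L^m}\le C\|q\|_{\alpha/2}, \tag{4}$$

$$\|u\cdot\nabla u\|\le\|u\|_{L^4}\|\nabla u\|_{L^4}\le C\|u\|^{1/2}\|\nabla u\|\,\|Au\|^{1/2}. \tag{5}$$

**Lemma 1.** *Let $u\in L^2(0,T;D(A))$, and let $q\in L^\infty(0,T;H_0^1)\cap H^1(0,T;L^2)$ solve* (1) *with $q(0)=q_0$. Put $\kappa=(2\lambda_1/p)^{\alpha/2}$. Then*

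$$\|q(t)\|_{L^p}\le M(t):=e^{-\kappa t}\|q_0\|_{L^p}+\kappa^{-1}\|g\|_{L^p}.$$

*Proof.* The operator $e^{s\Delta}$ has norm $e^{-\lambda_1s}$ on $L^2$ and, by the maximum principle, norm at most $1$ on $L^\infty$. By the Riesz–Thorin theorem its norm on $L^p$ is at most $e^{-2\lambda_1s/p}$.

Let $\phi=|q|^{p-2}q$, which lies in $L^\infty(0,T;L^2)$ by (3). The identity $\lambda^{\alpha/2}=c_\alpha\int_0^\infty(1-e^{-s\lambda})s^{-1-\alpha/2}\,ds$ and Hölder's inequality give

$$(\Lambda^\alpha q,\phi)=c_\alpha\int_0^\infty\frac{(q-e^{s\Delta}q,\phi)}{s^{1+\alpha/2}}\,ds\ \ge\ c_\alpha\|q\|_{L^p}^p\int_0^\infty\frac{1-e^{-2\lambda_1s/p}}{s^{1+\alpha/2}}\,ds=\kappa\|q\|_{L^p}^p .$$

Also $(u\cdot\nabla q,\phi)=\frac1p\int u\cdot\nabla|q|^p=0$. Testing (1) with $\phi$ therefore gives

$$\frac1p\frac d{dt}\|q\|_{L^p}^p+\kappa\|q\|_{L^p}^p\le\|g\|_{L^p}\|q\|_{L^p}^{p-1},$$

and the claim follows. ∎

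Let $P_n$ be the orthogonal projection onto the span of the first $n$ Dirichlet eigenfunctions.

**Lemma 2.** *Let $u\in C([0,T];D(A))$, and let $q(t)\in P_nL^2$ solve*

$$\partial_tq+P_n(u\cdot\nabla q)+\Lambda^\alpha q=P_ng. \tag{6}$$

*Put $a=C\|Au\|^2$ with $C$ sufficiently large. If $g=0$, then*

$$\frac d{dt}\|q\|_k^2+\|q\|_{k+\alpha/2}^2\le a\|q\|_k^2\qquad(k=1,2). \tag{7}$$

*For $g$ as in* (H), *if $0\le s\le r\le2$, $r<\sigma+\alpha$ and $0<t-\tau\le1$, then*

$$\|q(t)\|_r\le Ke^{\int_\tau^ta}\Big((t-\tau)^{-(r-s)/\alpha}\|q(\tau)\|_s+1\Big). \tag{8}$$

*Proof.* First let $g=0$. Since $q$ is smooth and $u$ vanishes on $\partial\Omega$, we have $u\cdot\nabla q\in H^2\cap H_0^1$. Also $\Delta q=0$ on $\partial\Omega$. So we can integrate by parts without boundary terms, and the top-order terms vanish because $\nabla\cdot u=0$. Summing over repeated indices,

$$(u\cdot\nabla q,\Lambda^2q)=(\partial_iu\cdot\nabla q,\partial_iq),$$

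$$(u\cdot\nabla q,\Lambda^4q)=(\Delta u\cdot\nabla q+2\,\partial_iu\cdot\nabla\partial_iq,\ \Delta q).$$

These are bounded in absolute value by, respectively,

$$C\|\nabla u\|_{L^p}\|\nabla q\|\,\|\nabla q\|_{L^m}\quad\text{and}\quad C\big(\|\Delta u\|\,\|\nabla q\|_{L^p}+\|\nabla u\|_{L^p}\|\nabla^2q\|\big)\|\Delta q\|_{L^m}.$$

By (3), (4) and $\nabla q=R\Lambda q$, it follows that

$$|(u\cdot\nabla q,\Lambda^{2k}q)|\le C\|Au\|\,\|q\|_k\|q\|_{k+\alpha/2}\qquad(k=1,2).$$

Testing (6) with $\Lambda^{2k}q$ and using Young's inequality gives (7).

Let $U(t,\tau)$ be the solution operator of (6) with $g=0$. We claim that, for $\rho\in P_nL^2$,

$$\|U(t,\tau)\rho\|_r\le Ce^{\int_\tau^ta}(t-\tau)^{-(r-s)/\alpha}\|\rho\|_s\qquad(0\le s\le r\le2). \tag{9}$$

By interpolation, applied to $U(t,\tau)P_n$, it suffices to check the three vertices of this triangle of exponents. The case $(s,r)=(0,0)$ holds because the $L^2$ norm is nonincreasing. The case $(2,2)$ follows from (7).

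For the case $(0,2)$, let $\|\rho\|=1$, $q(t)=U(t,\tau)\rho$, $y=\|q\|_2^2$ and $\beta=\alpha/4$. Hölder's inequality in the eigenfunction expansion gives

$$y^{1+\beta}\le\|q\|^{2\beta}\|q\|_{2+\alpha/2}^2\le\|q\|_{2+\alpha/2}^2 .$$

Hence $y'+y^{1+\beta}\le ay$ by (7). The positive function $z=ye^{-\int_\tau^ta}\le y$ then satisfies $z'\le-z^{1+\beta}$, that is, $(z^{-\beta})'\ge\beta$. So $z(t)\le(\beta(t-\tau))^{-4/\alpha}$, which proves (9).

For general $g$, use Duhamel's formula

$$q(t)=U(t,\tau)q(\tau)+\int_\tau^tU(t,t')P_ng\,dt'.$$

Apply (9) to both terms, with $\min(\sigma,r)$ in place of $s$ inside the integral. The singularity at $t'=t$ is integrable because $r-\sigma<\alpha$. This gives (8). ∎

## 3. Existence and bounds

### The Galerkin system

Galerkin projection does not preserve the estimate of Lemma 1. We therefore build that bound into the force, and check afterwards that the cutoff disappears in the limit.

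Fix $\omega_0\in\mathcal V$ with $\|\omega_0\|_{\mathcal V}\le\Gamma$, and let $M(t)$ be as in Lemma 1. Let $Q_n$ be the orthogonal projection of $(L^2)^2$ onto the span of the first $n$ Stokes eigenfunctions. Couple (6) with

$$\partial_tu+Au+Q_n(u\cdot\nabla u)=Q_n\widetilde F,\qquad\widetilde F=f-\chi q\,(Rq+\nabla\Phi), \tag{10}$$

where

$$\chi=\min\{1,\ M(t)/\|q\|_{L^p}\}\qquad(\chi=1\text{ if }q=0).$$

The initial value is $(P_nq_0,Q_nu_0)$. The map $q\mapsto\chi q$ is the radial retraction onto the $L^p$ ball of radius $M(t)$. It is Lipschitz in $q$ and continuous in $t$, so this system of ordinary differential equations has a local solution $\omega_n=(q_n,u_n)$. We omit the index $n$ in estimates.

Test (6) with $q$, and test (10) with $u$ and with $Au$. Using (4), (5) and $\|\chi q\|_{L^p}\le M(t)$, we obtain

$$\frac d{dt}\|q\|^2+\|q\|_{\alpha/2}^2\le C\|g\|^2, \tag{11}$$

$$\|\widetilde F\|\le\|f\|+CM(t)\big(\|q\|_{\alpha/2}+\|\nabla\Phi\|_{L^m}\big), \tag{12}$$

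$$\frac d{dt}\|u\|^2+\|\nabla u\|^2\le C\|\widetilde F\|^2, \tag{13}$$

$$\frac d{dt}\|\nabla u\|^2+\|Au\|^2\le b\|\nabla u\|^2+C\|\widetilde F\|^2,\qquad b:=C\|u\|^2\|\nabla u\|^2. \tag{14}$$

Used in this order, with Gronwall's inequality, these estimates show that $\omega_n$ is global. They bound $\widetilde F$ in $L^2(0,T;L^2)$ and $u$ in $L^\infty(0,T;V)\cap L^2(0,T;D(A))$. Then (8) with $r=s=1$, applied on successive unit intervals, bounds $q$ in $L^\infty(0,T;H_0^1)$.

Finally, the equations, $\chi\le1$ and $\|u\|_{L^\infty}\le C\|Au\|$ give

$$\|\partial_t\omega\|\le K(1+\|\omega\|_{\mathcal V})^2(1+\|Au\|). \tag{15}$$

So $\omega_n$ is bounded in $H^1(0,T;\mathcal H)$. All these bounds are uniform in $n$ and depend on $\omega_0$ only through $\Gamma$.

### The limit

By the Arzelà–Ascoli theorem, a subsequence converges to some $\omega=(q,u)$ in $C([0,T];\mathcal H)$ for every $T$, and weakly-$*$ in the spaces above. By (3), $q_n\to q$ in $C([0,T];L^p)$ and $Rq_n\to Rq$ in $C([0,T];L^m)$.

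The products $u_n\cdot\nabla q_n$ and $u_n\cdot\nabla u_n$ are bounded in $L^2(0,T;L^2)$. Each has one strongly and one weakly convergent factor, so they converge weakly to $u\cdot\nabla q$ and $u\cdot\nabla u$.

Thus $q$ solves (1), an equation that contains no cutoff. Lemma 1 gives $\|q(t)\|_{L^p}\le M(t)$. Consequently

$$\|\chi_nq_n-q_n\|_{L^p}=\big(\|q_n\|_{L^p}-M(t)\big)_+\le\|q_n-q\|_{L^p}\to0$$

uniformly on $[0,T]$. Hence $\widetilde F_n\to F$ in $C([0,T];L^2)$, and (2) holds. This proves existence. Bounds that are uniform in $n$, including those below, pass to $\omega$ by weak lower semicontinuity.

### Proof of (ii)

Let $f=\Phi=0$ and $\gamma=\min\{1,\mu_1,\kappa\}$. Note that $\gamma\le\lambda_1^{\alpha/2}$. We work with the Galerkin solutions.

By (11), both $\|q(t)\|^2$ and $\int_0^\infty\|q\|_{\alpha/2}^2$ are at most $\|q_0\|^2$. Moreover,

$$|(\widetilde F,u)|\le\|q\|\,\|Rq\|_{L^m}\|u\|_{L^p}\le C\|q_0\|\,\|q\|_{\alpha/2}\|\nabla u\|.$$

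Testing (10) with $u$ therefore gives $\|u(t)\|^2+\int_0^t\|\nabla u\|^2\le\|u_0\|^2+C\|q_0\|^4$. Together with (12) and $M(t)\le C\|q_0\|_1e^{-\kappa t}$, this yields

$$\int_0^\infty b\,dt\le C(\|u_0\|^2+\|q_0\|^4)^2,\qquad\int_0^\infty e^{\gamma t}\|\widetilde F\|^2\,dt\le C\|q_0\|_1^2\|q_0\|^2 .$$

If nonnegative functions satisfy $y'+z\le cy+h$ and $z\ge\gamma y$, then Gronwall's inequality gives

$$\max\Big\{e^{\gamma t}y(t),\ \int_0^tz\Big\}\le e^{\int_0^\infty c}\Big(y(0)+\int_0^\infty e^{\gamma\tau}h\,d\tau\Big).$$

Applied to (14), this gives the two bounds for $u$. After enlarging the constant in $C_0$, it also gives $\int_0^\infty a\le C_0$. Applied next to (7) with $k=1$, it gives the two bounds for $q$. ∎

### Large-time bounds

Return to general $f$ and $\Phi$, and fix $r$ as in (iii). Call a quantity *eventually bounded* if it is at most $K$ for all $t\ge t_0(\Gamma)$, uniformly in $n$. Recall that $K$ does not depend on $\Gamma$. Write $[h](t)=\int_t^{t+1}h$.

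1. $M$ is eventually bounded. By (11) and Poincaré's inequality, so are $\|q\|$ and $[\|q\|_{\alpha/2}^2]$. By (12), so is $[\|\widetilde F\|^2]$.

2. By (13),
$$\|u(t+1)\|^2\le e^{-\mu_1}\|u(t)\|^2+C[\|\widetilde F\|^2](t).$$
Iterating from the finite-time bounds shows that $\|u\|$ is eventually bounded. By (13) again, so are $[\|\nabla u\|^2]$ and $[b]$.

3. Apply Gronwall's inequality to (14) on $[\tau,t+1]$ and average over $\tau\in[t,t+1]$. This gives
$$\|\nabla u(t+1)\|^2\le e^{[b](t)}\big[\|\nabla u\|^2+C\|\widetilde F\|^2\big](t).$$
So $\|\nabla u\|$ is eventually bounded. By (14), so is $[\|Au\|^2]$.

4. By (8) with $s=0$ and $\tau=t-1$, the norm $\|q\|_r$ is eventually bounded.

Using (15) and passing to the limit, we conclude that

$$\|q(t)\|_r+\|\nabla u(t)\|+\int_t^{t+2}\|\partial_t\omega\|^2\le K\qquad\text{for }t\ge t_0(\Gamma). \tag{16}$$

## 4. The difference of two solutions

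Put $\mathcal E=D_{\alpha/2}\times V$ and $\mathcal W=D_2\times D(A)$. Then $\mathcal E\subset\mathcal H\subset\mathcal W'$, and the first embedding is compact.

**Lemma 3.** *Suppose two solutions satisfy $\|\omega_i\|_{\mathcal V}\le\Gamma$ on a time interval. Then, almost everywhere on that interval, $w=\omega_1-\omega_2$ satisfies*

$$\frac d{dt}\|w\|^2+\|w\|_{\mathcal E}^2\le K_\Gamma\|w\|^2,\qquad\|\partial_tw\|_{\mathcal W'}\le K_\Gamma\|w\|. \tag{17}$$

*If the interval contains $[t,t+1]$, then*

$$\|w(t+1)\|^2\le e^{K_\Gamma}\int_t^{t+1}\|w\|^2 . \tag{18}$$

*Proof.* Write $w=(\theta,v)$. Then

$$\partial_t\theta+\Lambda^\alpha\theta+u_1\cdot\nabla\theta=-G_1,\qquad\partial_tv+Av+\mathbb P(u_1\cdot\nabla v)=-\mathbb PG_2,$$

where $G=(G_1,G_2)$ is given by

$$G_1=v\cdot\nabla q_2,\qquad G_2=v\cdot\nabla u_2+q_1R\theta+\theta(Rq_2+\nabla\Phi).$$

Test with $w$. The terms containing $u_1$ vanish, and every term of $(G,w)$ contains a factor $v$. By (3) and (4),

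$$\begin{aligned}|(G,w)|&\le\|v\|_{L^p}\Big(\|\nabla q_2\|\|\theta\|_{L^m}+\|\nabla u_2\|\|v\|_{L^m}+\|q_1\|\|R\theta\|_{L^m}+\|Rq_2+\nabla\Phi\|\|\theta\|_{L^m}\Big)\\&\le K_\Gamma\|v\|_{L^p}\|w\|_{\mathcal E}\le K_\Gamma\|w\|^{\alpha/2}\|w\|_{\mathcal E}^{2-\alpha/2}.\end{aligned}$$

Young's inequality gives the first estimate in (17).

For the second, test with $\psi=(\psi_1,\psi_2)\in\mathcal W$ and move $\Lambda^\alpha$, $A$ and $u_1\cdot\nabla$ onto $\psi$:

$$|(\partial_tw,\psi)|\le\|w\|\big(\|\psi_1\|_\alpha+\|A\psi_2\|+\|u_1\|_{L^4}\|\nabla\psi\|_{L^4}\big)+\|G\|_{L^1}\|\psi\|_{L^\infty}.$$

By the Cauchy–Schwarz inequality, $\|G\|_{L^1}\le K_\Gamma\|w\|$. So the right side is at most $K_\Gamma\|w\|\|\psi\|_{\mathcal W}$.

Finally, Gronwall's inequality gives $\|w(t+1)\|^2\le e^{K_\Gamma}\|w(\tau)\|^2$ for $\tau\in[t,t+1]$. Averaging in $\tau$ gives (18). ∎

Lemma 3 gives uniqueness, which completes the proof of (i) and shows that $S(t)$ is a semigroup. Combined with the finite-time bounds of Section 3, it also shows that each $S(t)$ is Lipschitz in the $\mathcal H$ norm on bounded subsets of $\mathcal V$.

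## 5. The attractor

### The absorbing ball

It remains to bound $\|Au\|$ pointwise in time. The system is autonomous, so $\omega(\cdot+h)$ is also a solution. For $t\ge t_0(\Gamma)$ and $0<h\le1$, estimates (16) and (18) give

$$\|\omega(t+1+h)-\omega(t+1)\|^2\le K\int_t^{t+1}\|\omega(\tau+h)-\omega(\tau)\|^2\,d\tau\le Kh^2\int_t^{t+2}\|\partial_t\omega\|^2\le Kh^2 .$$

Hence $\|\partial_tu\|\le K$ for almost every $t\ge t_0(\Gamma)+1$. At these times, (2), (5) and (16) yield

$$\|Au\|\le\|\partial_tu\|+\|F\|+\|u\cdot\nabla u\|\le K+K\|Au\|^{1/2}.$$

Thus $\|Au\|\le K$. By continuity in $H$ and weak lower semicontinuity, this holds for every $t\ge t_0(\Gamma)+1$.

Together with (16), this gives a radius $\varrho$ for which $\mathcal B$ absorbs every bounded subset of $\mathcal V$. Since $\mathcal B$ is itself bounded in $\mathcal V$, there is $T_*>0$ such that $S(t)\mathcal B\subset\mathcal B$ for all $t\ge T_*$.

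### Proof of (a)–(e)

Use the topology of $\mathcal H$. The ball $\mathcal B$ is convex and compact, and $S(t)$ is continuous on it. So each set $B_t=S(t)\mathcal B$ is nonempty, compact and connected.

We have $B_{t'}\subset B_t$ whenever $t'\ge t+T_*$. Therefore, for every $t\ge0$, the sets $B_{t+jT_*}$, $j\ge1$, decrease and have intersection $X$. A decreasing intersection of nonempty compact connected sets is nonempty, compact and connected. This proves (a) and (e).

A continuous map commutes with decreasing intersections of compact sets. Hence

$$S(t)X=\bigcap_jS(t)B_{jT_*}=\bigcap_jB_{t+jT_*}=X,$$

which is (b).

Let $Z\subset\mathcal V$ be bounded. For each $j$, absorption gives $S(t)Z\subset B_{jT_*}$ for all large $t$. If $Z$ is invariant, this gives $Z\subset X$, which is (c). By compactness, every open neighborhood of $X$ contains some $B_{jT_*}$. This proves (d).

### Proof of (f)

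Let

$$Y=L^2(0,1;\mathcal H),\qquad Y_1=L^2(0,1;\mathcal E)\cap H^1(0,1;\mathcal W').$$

For $x\in X$, let $Jx$ be the trajectory $t\mapsto S(t)x$ on $[0,1]$. Since $X$ is invariant and bounded in $\mathcal V$, estimates (17) and (18) give a constant $K$, now fixed, such that

$$\|Jx-Jy\|_{Y_1}\le K\|x-y\|,\qquad\|S(1)x-S(1)y\|\le K\|Jx-Jy\|_Y\qquad(x,y\in X).$$

By the Aubin–Lions lemma, the closed unit ball of $Y_1$ is covered by a finite number $N$ of sets of $Y$-diameter at most $1/(2K^2)$.

Suppose $Z\subset X$ has $\mathcal H$-diameter at most $\delta$. Then $JZ$ lies in a ball of $Y_1$ of radius $K\delta$. It is therefore covered by $N$ sets of $Y$-diameter at most $\delta/(2K)$. Thus $S(1)Z$ is a union of $N$ subsets of $X$ of diameter at most $\delta/2$.

Since $S(1)X=X$, induction shows that $X$ is covered by $N^j$ sets of diameter at most $2^{-j}\operatorname{diam}X$. Hence $\dim_{\mathcal H}X\le\log_2N$. This completes the proof of (iii).

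### Proof of (iv)

By (b) and (c), $X$ is the largest invariant set that is bounded in $\mathcal V$. So it does not depend on $r$. Since $\sigma+\alpha>1$, we may take $r\in(1,2]$. The inequalities

$$\|\theta\|_1\le\|\theta\|^{1-1/r}\|\theta\|_r^{1/r},\qquad\|\nabla v\|\le\|v\|^{1/2}\|Av\|^{1/2}$$

then give

$$\|x-y\|_{\mathcal V}\le K\|x-y\|^{1-1/r}\qquad(x,y\in\mathcal B).$$

The ball $\mathcal B$ contains $X$ and absorbs bounded sets. Therefore compactness, connectedness and attraction pass from $\mathcal H$ to $\mathcal V$, and

$$\dim_{\mathcal V}X\le\frac r{r-1}\dim_{\mathcal H}X<\infty .$$

The theorem is proved. ∎

## 6. The hypothesis on the potential

Theorem 3 of [1] does not specify a class of potentials. The following proposition shows that (H) excludes no smooth potential for which that theorem can hold.

**Proposition.** *For $f\in L^2$ and $\Phi\in C^\infty(\overline\Omega)$, the following are equivalent:*

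1. *$\alpha>\frac12$, or $\Delta\Phi=0$ on $\partial\Omega$;*
2. (H) *holds;*
3. *the system* (1)–(2) *has at least one solution.*

*Proof.* Assume 1. If $g=\Delta\Phi$ vanishes on the boundary, take $\sigma=1$. If $\alpha>\frac12$, take $1-\alpha<\sigma<\frac12$ and use the identity $D_\sigma=H^\sigma$, valid for $0\le\sigma<\frac12$ [7]. So 1 implies 2. By the theorem, 2 implies 3.

Now assume 3 and $\alpha\le\frac12$. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $E=L^2(\Omega,dx/d)$. Hardy's inequality $\|h/d\|\le C\|h\|_1$ and interpolation give $D_{1/2}\subset E$. Hence $q(t)$ and $\Lambda^\alpha q(t)$ are bounded in $E$ for $0\le t\le1$.

Since $u$ vanishes on the boundary and $H^2\subset C^{1/2}(\overline\Omega)$, we have $|u|\le Cd^{1/2}\|Au\|$. So $u\cdot\nabla q\in L^2(0,1;E)$. Integrating (1) in time gives

$$g=q(1)-q(0)+\int_0^1(u\cdot\nabla q+\Lambda^\alpha q)\,dt\in E .$$

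The function $1/d$ is not integrable near any boundary point, and $g$ is continuous. Therefore $g=0$ on $\partial\Omega$. ∎
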